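\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Subconvexity for triple products]
{A short proof of the Bernstein--Reznikov subconvexity bound for triple products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bernstein and Reznikov
on triple periods of Maass forms in short spectral intervals.
Integration by parts gives a telescoping inequality which bounds the
$L^4$-norms of $K$-types. A three-term recurrence, estimated by
completing a square, gives both the exponential decay of the periods
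and the exponent $5/3$. No oscillatory integrals and no earlier bounds
for triple periods are used.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Maass forms}
Let $\mathbb H$ be the hyperbolic plane of curvature $-1$, with area
element $dv$ and non-negative Laplacian $\Delta$. Let $\Gamma$ be a
discrete group of isometries such that $Y=\Gamma\backslash\mathbb H$
is compact. Choose an orthonormal basis $\{\phi_i\}$ of $L^2(Y,dv)$
consisting of eigenfunctions of $\Delta$ (Maass forms), and write the
eigenvalues as $\mu_i=(1-\lambda_i^2)/4$.

\subsection{Triple products}
Fix Maass forms $\phi,\phi'$ of norm one, with eigenvalues $\mu,\mu'$.
The triple periods and their normalized squares are
\[
 c_i=\int_Y\phi\phi'\phi_i\,dv,\qquad
 d_i=(1+|\lambda_i|)^2e^{\frac\pi2|\lambda_i|}\,|c_i|^2 .
\]
Bernstein and Reznikov \cite{BR4} multiply $|c_i|^2$ instead by an
explicit quotient of Gamma functions $\gamma(\lambda_i)$. It is
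asymptotic to a positive multiple of our factor, so the choice affects
only the constant in the theorem below.

\subsection{Results}\label{main}
Our aim is a simple proof of the main theorem of \cite{BR4}.

\begin{theorem}
There is an effectively computable constant $B$, depending only on
$Y$, $\mu$ and $\mu'$, such that for every $T>1$
\[
 \sum_{||\lambda_i|-T|\le T^{1/3}}d_i\ \le\ B\,T^{5/3}.
\]
\end{theorem}

For Hecke--Maass forms, Watson's formula \cite{Wa} and Iwaniec's bound
$L(1,\phi_i,Ad)\ll_\varepsilon|\lambda_i|^\varepsilon$ (see \cite{Iw})
turn this into the subconvexity bound
$L(\frac12,\phi\otimes\phi'\otimes\phi_i)
\ll_\varepsilon|\lambda_i|^{5/3+\varepsilon}$.

\subsubsection{Remarks}
1. The exponential decay of triple periods is due to Good \cite{Go}
and Sarnak \cite{Sa}. The mean-value bound
$\sum_{|\lambda_i|\le T}d_i\ll T^2$ is proved in \cite{BR3}. The
exponent $5/3$ was lowered to $4/3+\varepsilon$ for $SL_2(\mathbb Z)$
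by Blomer, Jana and Nelson \cite{BJN}, using the Kuznetsov formula.
Adve et al.\ \cite{A+} reached the same exponent for any cocompact
$\Gamma$ when the two fixed forms are holomorphic of equal weight,
using uniform asymptotics of hypergeometric functions. Neither result
covers Theorem~\ref{main}, and we know of no proof of it other than
that of Bernstein and Reznikov.

2. The plan of our proof is taken from \cite{BR4}: apply Bessel's
inequality to a product of two $K$-types, bound the spectral weights
from below, and bound the $L^4$-norms of $K$-types from above. So is
the use of the $L^1$-norm to control the low spectrum. Our
contribution is the proofs of the two bounds, each about a page long.
They replace the uniqueness theorem for trilinear functionals, the
construction and evaluation of the model functionals, the mean-value
bound, and the uniform analysis of Beta and Airy integrals. The
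principal and the complementary series are treated together.

3. Recurrences derived from the raising operator, and identities
obtained by pairing four automorphic functions in two ways, are the
basic tools of the hyperbolic bootstrap; see \cite{Bo}, \cite{KMP} and
especially \cite{Ad}. We claim no novelty for the identities of this
kind used below. Lemma~\ref{step} is a discrete form of the familiar
inequality $(yy')'\ge2k\,yy'$ for solutions of $y''=k^2y$, and the
growth rate in it is the one predicted by the WKB method.

\medskip
Section~\ref{outline} deduces the theorem from three statements, which
are proved in Sections~\ref{products}--\ref{spectral}. The Appendix is
not needed for the theorem. It extends the argument to lattices with
cusps, which answers a question raised in \cite{BR4}. Statements are
referred to by the number of their subsection.

\section{Outline of the proof}\label{outline}

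We may assume that $\Gamma\subset G=PSL_2(\mathbb R)$, since passing
to a subgroup of index two only rescales the $c_i$. By bilinearity we
may assume that $\phi$ and $\phi'$ are real. We may also assume that
$\mu,\mu'>0$, since otherwise $c_i=0$ unless $\mu_i=\mu+\mu'$. Implied
constants are effective and depend only on $Y,\mu,\mu'$.

\subsection{$K$-types}\label{types}
Let $X=\Gamma\backslash G$ be the unit tangent bundle of $Y$, with the
invariant measure lying over $dv$. We write $\|\cdot\|$ and
$\la\cdot,\cdot\ra$ for the norm and the inner product of $L^2(X)$.
In the usual coordinates $(x+iy,\theta)$, a function $f$ has
\emph{weight} $n$ if $\partial_\theta f=inf$. Functions of weight $0$
are functions on $Y$. The Maass raising operator is the invariant
complex vector field
\[
 E=e^{i\theta}(iy\partial_x+y\partial_y-i\partial_\theta)
\]
(see \cite[\S2.2]{Bu}, where weights are twice ours). It raises
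weights by $1$, and its complex conjugate $\bar E$ lowers them by $1$.
Apart from the Leibniz rule, we need only the standard relations
\begin{equation}\label{rel}
 E^*=-\bar E,\qquad E\bar E-\bar EE=2n\ \text{ in weight }n,\qquad
 \Delta=-\bar EE\ \text{ in weight }0 .
\end{equation}

Put $a_n=\sqrt{\mu+n(n+1)}$, so that $a_{-1}=a_0$. The $K$-types
generated by $\phi$ are
\[
 f_0=\phi,\qquad f_{n+1}=a_n^{-1}Ef_n\quad(n\ge0).
\]
Define $a'_n$ and $f'_n$ in the same way from $\phi'$. Our test
functions on $Y$ are
\[
 \psi_n=\re\big(f_n\overline{f'_n}\big).
\]

\subsection{The recurrence}\label{recur}
Set
\[
 \sigma=\tfrac12(\mu+\mu'),\qquad s_n=2(n^2+\sigma),\qquad
 \alpha_n=a_na'_n .
\]
Since $\alpha_n>0$, the conditions $q_0=1$, $q_{-1}=q_1$ and
\begin{equation}\label{q}
 \alpha_nq_{n+1}+\alpha_{n-1}q_{n-1}=(\xi-s_n)\,q_n\qquad(n\ge0)
\end{equation}
define a unique sequence of real polynomials $q_n=q_n(\xi)$.

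\begin{lemma}
For all $n\ge0$ and all $i$, we have
$\int_Y\psi_n\phi_i\,dv=(-1)^nq_n(\mu_i)\,c_i$.
\end{lemma}

\subsection{$L^4$-norms of $K$-types}\label{L4}
Let $C_Y$ be the finite sum $\sum_{\mu_i<24}\|\phi_i\|_\infty^2$.

\begin{theorem}
For all $n\ge1$, we have
$\|f_n\|_{L^4}^4\le162\,C_Y+24\mu\|\phi\|_\infty^2/n$.
\end{theorem}

By the Sobolev inequality, the right side is effectively bounded in
terms of $Y$ and $\mu$.

\subsection{The spectral bound}\label{lower}
The last ingredient concerns only the recurrence \eqref{q}.

\begin{proposition}
There is an explicit $c=c(\sigma)>0$ with the following property. If
$N\ge8$ is an integer, $N\le r\le N+N^{1/3}$ and $\xi=4(r^2+\sigma)$,
then
\[
 q_N(\xi)^2\ \ge\ c\,N^{1/3}e^{2\pi r}.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{main}}\label{deduce}
By Lemma~\ref{recur}, Bessel's inequality and Theorem~\ref{L4},
\begin{equation}\label{bessel}
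 \sum_iq_N(\mu_i)^2|c_i|^2\le\|\psi_N\|^2
 \le\|f_N\|_{L^4}^2\|f'_N\|_{L^4}^2\ll1 .
\end{equation}
For large $\mu_i$, write $\mu_i=4(r_i^2+\sigma)$ with $r_i>0$. Then
$|\lambda_i|=\sqrt{4\mu_i-1}=4r_i+O(1)$, and hence
$d_i\ll r_i^2e^{2\pi r_i}|c_i|^2$. For $N\ge8$,
Proposition~\ref{lower} and \eqref{bessel} now give
\[
 \sum_{N\le r_i\le N+N^{1/3}}d_i\ \ll\
 N^{2-1/3}\sum_iq_N(\mu_i)^2|c_i|^2\ \ll\ N^{5/3}.
\]
For large $T$, the range $||\lambda_i|-T|\le T^{1/3}$ is covered by a
bounded number of these ranges with $N\asymp T$. For bounded $T$, the
sum in the theorem is
$\ll\sum_i|c_i|^2=\|\phi\phi'\|^2\le\|\phi\|_\infty^2$. \qed

\section{Triple products}\label{products}

\subsection{Raising and lowering}
Put $f_{-1}=-\overline{f_1}$. We claim that
\begin{equation}\label{ladder}
 Ef_n=a_nf_{n+1},\qquad \bar Ef_{n+1}=-a_nf_n,\qquad \|f_n\|=1
 \qquad(n\ge-1).
\end{equation}
For $n\ge0$, the first relation is the definition, and the second says
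that $-\bar EEf_n=a_n^2f_n$. This is $\Delta\phi=\mu\phi$ for $n=0$.
For $n\ge1$ it follows by induction from \eqref{rel}:
\[
 -\bar EEf_n=-E\bar Ef_n+2nf_n=(a_{n-1}^2+2n)f_n=a_n^2f_n .
\]
Pairing with $f_n$ gives $\|f_{n+1}\|=\|f_n\|$. As $\phi$ is real, the
case $n=-1$ follows by complex conjugation. The same relations hold
for $f'_n$ and $a'_n$, with $f'_{-1}=-\overline{f'_1}$.

\subsection{Proof of Lemma \ref{recur}}
Let $w_n=f_n\overline{f'_n}$. By \eqref{ladder} and the Leibniz rule,
\begin{align}
 Ew_n&=a_nf_{n+1}\overline{f'_n}-a'_{n-1}f_n\overline{f'_{n-1}}
   &&(n\ge0),\label{up}\\
 -\bar E\big(f_{n+1}\overline{f'_n}\big)&=a_nw_n-a'_nw_{n+1}
   &&(n\ge-1).\label{down}
\end{align}
Apply $-\bar E$ to \eqref{up}, use \eqref{down}, and take real parts.
Since $a_n^2+(a'_{n-1})^2=s_n$, we obtain
\begin{equation}\label{lap}
 \Delta\psi_n=s_n\psi_n-\alpha_n\psi_{n+1}-\alpha_{n-1}\psi_{n-1}
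 \qquad(n\ge0),
\end{equation}
where $\psi_0=\phi\phi'$ and $\psi_{-1}=\re\overline{w_1}=\psi_1$.
Integrate \eqref{lap} against $\phi_i$. The numbers
$J_n=(-1)^n\int_Y\psi_n\phi_i\,dv$ then satisfy \eqref{q} with
$\xi=\mu_i$, and also $J_0=c_i$ and $J_{-1}=J_1$. Hence
$J_n=q_n(\mu_i)c_i$. \qed

\section{$L^4$-norm of $K$-types}\label{norms}

\subsection{Three integrations by parts}\label{three}
For $n\ge0$, set
\[
 u_n=|f_n|^2,\qquad U_n=\tfrac12u_0+u_1+\dots+u_n,\qquad
 \omega_n=a_nf_{n+1}\overline{f_n}.
\]
Each $u_n$ is a non-negative function on $Y$ of integral $1$, and we
have to bound $\|u_n\|^2=\|f_n\|_{L^4}^4$. Take $\phi'=\phi$ in
\eqref{up} and \eqref{down}. The first gives $Eu_0=2\omega_0$ and
$Eu_n=\omega_n-\omega_{n-1}$ for $n\ge1$. Summing, and then using the
second, we get
\begin{equation}\label{U}
 EU_n=\omega_n,\qquad \Delta U_n=a_n^2(u_n-u_{n+1}).
\end{equation}
The number $M_n=\|\omega_n\|^2$ can be computed from the definition of
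$\omega_n$ or from \eqref{U}:
\begin{equation}\label{M}
 M_n=a_n^2\la u_n,u_{n+1}\ra,\qquad
 M_n=\la\Delta U_n,U_n\ra=a_n^2\la u_n-u_{n+1},U_n\ra .
\end{equation}

\begin{lemma}
For all $n\ge1$,
\begin{enumerate}
\item[(i)] $M_n-M_{n-1}=n\|u_n\|^2$,
\item[(ii)] $n^2\|u_n\|^2\le3M_n$,
\item[(iii)] $M_n\le(n+1)\big(M_0+\la u_n,U_n\ra\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $f_n^2$ has weight $2n$, so \eqref{rel} gives
\[
 \|E(f_n^2)\|^2-\|\bar E(f_n^2)\|^2=4n\|f_n^2\|^2=4n\|u_n\|^2.
\]
By \eqref{ladder}, the left side is $4M_n-4M_{n-1}$.

(ii) We have $\la\Delta u_n,u_n\ra=\|Eu_n\|^2$. By \eqref{lap} with
$\phi'=\phi$ and by \eqref{M}, this reads
\[
 2(n^2+\mu)\|u_n\|^2-M_n-M_{n-1}=\|\omega_n-\omega_{n-1}\|^2 .
\]
The right side is at most $2M_n+2M_{n-1}$, and $M_{n-1}\le M_n$ by
(i).

(iii) Put $P_n=\la u_{n+1},U_n\ra\ge0$. By the second formula in
\eqref{M},
\[
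 P_n+\frac{M_n}{a_n^2}=\la u_n,U_n\ra=P_{n-1}+\|u_n\|^2 .
\]
Using (i) and $a_n^2\ge n(n+1)$, we find
\[
 P_n-P_{n-1}=\frac{M_n-M_{n-1}}n-\frac{M_n}{a_n^2}
 \ \ge\ \frac{M_n}{n+1}-\frac{M_{n-1}}n .
\]
Both sides telescope, and $P_0\ge0$. Thus
$\la u_n,U_n\ra\ge P_n\ge M_n/(n+1)-M_0$.
\end{proof}

\subsection{Proof of Theorem \ref{L4}}
By (iii), the Cauchy--Schwarz inequality and (ii),
\begin{equation}\label{absorb}
 M_n\le2nM_0+2\sqrt{3M_n}\,\|U_n\|\le2nM_0+\tfrac12M_n+6\|U_n\|^2 .
\end{equation}
Expand $U_n$ in the basis $\{\phi_i\}$, and separate the terms with
$\mu_i<24$ from the others:
\begin{equation}\label{split}
 \|U_n\|^2\le C_Y\|U_n\|_{L^1}^2+\tfrac1{24}\la\Delta U_n,U_n\ra
 =C_Y(n+\tfrac12)^2+\tfrac1{24}M_n .
\end{equation}
Substituting in \eqref{absorb} gives
$\frac14M_n\le2nM_0+6C_Y(n+\frac12)^2$, so that
$M_n\le8nM_0+54C_Yn^2$. By (ii), $\|u_n\|^2\le162C_Y+24M_0/n$.
Finally, $M_0=\mu\la\phi^2,u_1\ra\le\mu\|\phi\|_\infty^2$. \qed

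\section{Proof of the spectral bound}\label{spectral}

\subsection{One step of the recurrence}\label{step}
Fix $r\ge1$, let $\xi=4(r^2+\sigma)$, and put
\[
 W_n=\alpha_n\big(q_{n+1}^2-q_n^2\big).
\]
For $1\le n\le r$, define $\beta_n\ge0$ by either of the equivalent
equations
\[
 \cosh^2\beta_n=\frac{r^2+\sigma}{n^2+\sigma},\qquad
 \xi-s_n=s_n\cosh2\beta_n .
\]
Summing $\alpha_k\le\frac12\big(a_k^2+(a'_k)^2\big)$ over $k=n-1,n$
gives
\begin{equation}\label{amgm}
 \alpha_n+\alpha_{n-1}\le s_n\qquad(n\ge0).
\end{equation}

\begin{lemma}
We have $W_0\ge4r^4/\sigma$, and $W_n\ge e^{4\beta_n}W_{n-1}$ for
$1\le n\le r$.
\end{lemma}

\begin{proof}
The first claim follows from $q_1=(2r^2+\sigma)/\alpha_0$ and
$\alpha_0\le\sigma$. For the second, let $\kappa=e^{2\beta_n}$.
Completing the square shows that, for all real $p$ and $q$,
\[
 \kappa^{\pm1}(p^2-q^2)\ge2pq-2q^2\cosh2\beta_n .
\]
Apply this twice, and then use \eqref{q} and \eqref{amgm}:
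\begin{align*}
 \kappa^{-1}W_n-\kappa W_{n-1}
 &=\alpha_n\kappa^{-1}(q_{n+1}^2-q_n^2)
   +\alpha_{n-1}\kappa\,(q_{n-1}^2-q_n^2)\\
 &\ge2q_n(\alpha_nq_{n+1}+\alpha_{n-1}q_{n-1})
   -2(\alpha_n+\alpha_{n-1})\,q_n^2\cosh2\beta_n\\
 &\ge2q_n^2\,(\xi-s_n-s_n\cosh2\beta_n)=0 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
Let $n$ be an integer with $N-N^{1/3}\le n<N$. Then $n\ge N/2$ and
$0<r-n\le2N^{1/3}$. We compare $\beta_1+\dots+\beta_n$ with the
integral of the decreasing function
\[
 h(t)=\arccosh\frac rt=\ln\frac rt+\ln\Big(1+\sqrt{1-t^2/r^2}\Big),
 \qquad0<t\le r .
\]
For $1\le m\le n$,
\[
 \beta_m=\ln\frac{\sqrt{r^2+\sigma}+\sqrt{r^2-m^2}}{\sqrt{m^2+\sigma}}
 \ \ge\ h(m)-\frac\sigma{2m^2}.
\]
We sum the first term of $h$ using Stirling's inequality
$\ln n!\le\int_0^n\ln t\,dt+\frac12\ln n+1$. The second term is
monotone with values in $[0,\ln2]$, so its sum over $1,\dots,n$
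differs from its integral over $[0,n]$ by less than $1$. Therefore
\[
 \sum_{m=1}^n\beta_m\ \ge\ \int_0^nh(t)\,dt-\tfrac12\ln n-\sigma-2 .
\]
A primitive of $h$ is $t\,h(t)+r\arcsin(t/r)$. Also
$h(n)^2\le2(r-n)/n$, because $\cosh h\ge1+h^2/2$. Hence
\[
 \int_0^rh(t)\,dt=\frac{\pi r}2,\qquad
 \int_n^rh(t)\,dt\le(r-n)h(n)\le\sqrt{\frac{2(r-n)^3}n}\le\sqrt{32}<6 .
\]
Iterating Lemma~\ref{step}, we obtain
\[
 W_n\ \ge\ \frac{4r^4}{\sigma n^2}\,e^{2\pi r-4\sigma-32}.
\]
Since $\alpha_n\le s_n\le2(1+\sigma)n^2$ and $r\ge n$, it follows that
\[
 q_{n+1}^2-q_n^2\ \ge\ 2c\,e^{2\pi r},\qquad\text{where }
 c=\frac{e^{-4\sigma-32}}{\sigma(1+\sigma)} .
\]
There are $\lfloor N^{1/3}\rfloor\ge\frac12N^{1/3}$ values of $n$ in
our range. Summing over them gives $q_N^2\ge cN^{1/3}e^{2\pi r}$.
\qed

\medskip
The proof of Theorem~\ref{main} is now complete.

\appendix
\section{Lattices with cusps}

\subsection{Statement}\label{cusps}
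Now let $Y$ have finite area, and let $\phi,\phi'$ be cusp forms. In
this setting \cite{BR4} obtains both theorems with a loss of a power
of the logarithm, and asks whether the $L^4$-norms of $K$-types are
bounded. They are.

\begin{proposition}
We have $\sup_n\|f_n\|_{L^4}<\infty$. The bound of Theorem~\ref{main}
holds for the sum over the discrete spectrum together with the
corresponding integral over the unitary Eisenstein series.
\end{proposition}

\subsection{Proof of Proposition \ref{cusps}}
The functions $f_n$ decrease rapidly in the cusps. So all the
integrations by parts above remain valid, including those against
Eisenstein series, and the Plancherel formula (see
\cite[Chapter~7]{Iw}) takes the place of Bessel's inequality in
Section~\ref{deduce}. Only \eqref{split} used compactness. In its
place we prove the pointwise bound $U_n\ll n$. By Lemma~\ref{three},
this gives $M_n\ll n^2$ and then $\|u_n\|\ll1$, as required.

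Pointwise bounds of this type are known (see \cite{BR2}, \cite{Re}).
We need uniformity in the point, which the classical argument of Hardy
and Hecke provides. Place the given point at the center of the disc
model, with coordinate $\zeta=\rho e^{i\vartheta}$, so that
$\Delta=-(1-|\zeta|^2)^2\partial_\zeta\partial_{\bar\zeta}$.
Separation of variables gives
\[
 \phi=\sum_{k\in\mathbb Z}b_k\,\rho^{|k|}F_{|k|}(z)\,e^{ik\vartheta},
 \qquad z=\frac{\rho^2}{1-\rho^2},
\]
where $F_k$ is the real solution, analytic at $0$, of
\begin{equation}\label{ode}
 z(1+z)F_k''+(k+1+2z)F_k'+\mu F_k=0,\qquad F_k(0)=1 .
\end{equation}
In this model the raising operator in weight $k$ is
$(1-|\zeta|^2)\partial_\zeta-k\bar\zeta$. At the center we therefore
have $|E^k\phi|=|\partial_\zeta^k\phi|=k!\,|b_k|$. Hence, for $k\ge1$,
\[
 |b_k|^2=\Big(\frac{a_0\cdots a_{k-1}}{k!}\Big)^2u_k(0)
 \ \ge\ \frac\mu k\,u_k(0).
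\]

Let $1\le n\le k\le2n$ and $Z=n/(3\mu)$, and let $A$ be the maximum of
$|F_k'|$ on $[0,Z]$. At a point where it is attained, we have
$zF_k'F_k''\ge0$. Multiplying \eqref{ode} by $F_k'$ at that point
gives $(k+1)A\le\mu(1+ZA)$. Thus $ZA\le\frac13(1+ZA)$, so
$ZA\le\frac12$ and $F_k(Z)\ge\frac12$. On the circle $z=Z$ we also
have $\rho^{2k}=(1+1/Z)^{-k}\ge e^{-6\mu}$. Bessel's inequality on
this circle yields
\[
 \sum_{k=n}^{2n}u_k(0)\ \le\ 8\mu^{-1}e^{6\mu}\|\phi\|_\infty^2\cdot n .
\]
Since $\phi$ is bounded, summation over dyadic ranges gives
$U_n\ll n$ uniformly on $Y$. \qed

\begin{thebibliography}{KMP}

\bibitem[Ad]{Ad} A. Adve, \emph{A converse theorem for hyperbolic
surface spectra and the conformal bootstrap}, arXiv:2509.17935.

\bibitem[A+]{A+} A. Adve, J. Bonifacio, P. Kravchuk, D. Maz\'a\v{c},
S. Pal, A. Radcliffe and G. Rogelberg, \emph{Weyl bound for trilinear
periods via conformal bootstrap}, arXiv:2508.20576.

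\bibitem[BR02]{BR2} J. Bernstein and A. Reznikov, \emph{Sobolev norms
of automorphic functionals}, Int. Math. Res. Not. (2002), 2155--2174.

\bibitem[BR04]{BR3} J. Bernstein and A. Reznikov, \emph{Estimates of
automorphic functions}, Mosc. Math. J. \textbf{4} (2004), 19--37.

\bibitem[BR10]{BR4} J. Bernstein and A. Reznikov, \emph{Subconvexity
bounds for triple $L$-functions and representation theory}, Ann. of
Math. \textbf{172} (2010), 1679--1718.

\bibitem[BJN]{BJN} V. Blomer, S. Jana and P. D. Nelson, \emph{The Weyl
bound for triple product $L$-functions}, Duke Math. J. \textbf{172}
(2023); arXiv:2101.12106.

\bibitem[Bo]{Bo} J. Bonifacio, \emph{Bootstrapping closed hyperbolic
surfaces}, J. High Energy Phys. (2022), no.~3, 093.

\bibitem[Bu]{Bu} D. Bump, \emph{Automorphic Forms and
Representations}, Cambridge Univ. Press, 1997.

\bibitem[Go]{Go} A. Good, \emph{Cusp forms and eigenfunctions of the
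Laplacian}, Math. Ann. \textbf{255} (1981), 523--548.

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral Methods of Automorphic
Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[KMP]{KMP} P. Kravchuk, D. Maz\'a\v{c} and S. Pal,
\emph{Automorphic spectra and the conformal bootstrap},
arXiv:2111.12716.

\bibitem[Re]{Re} A. Reznikov, \emph{Rankin--Selberg without unfolding
and bounds for spherical Fourier coefficients of Maass forms},
J. Amer. Math. Soc. \textbf{21} (2008), 439--477.

\bibitem[Sa]{Sa} P. Sarnak, \emph{Integrals of products of
eigenfunctions}, Int. Math. Res. Not. (1994), 251--260.

\bibitem[Wa]{Wa} T. Watson, \emph{Rankin triple products and quantum
chaos}, arXiv:0810.0425.

\end{thebibliography}
\end{document}
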